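\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newenvironment{pf}{\noindent{\it Proof :} }{\hfill$\Box$\par\medskip}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\begin{center}
{\large\bf A short proof of the Bhowmick--Goswami counterexamples\\ on quantum isometry groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
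\end{center}

\begin{abstract}
Bhowmick and Goswami showed that the quantum isometry group of the Chakraborty--Pal spectral triple on $S^2_{\mu,c}$ ($c>0$) has no $C^*$-action and is not a matrix quantum group, and that the quantum isometries which do give $C^*$-actions have no universal object. We derive all three statements from one sequence of reflections. We also compute the quantum isometry group from a single relation satisfied by the grading operator. This recovers their answer $C^*(\IZ_2\ast\IZ^\infty)$, together with a correction required by the kernel of the Dirac operator.
\end{abstract}

\section{Introduction}

Quantum symmetry groups of finite structures were introduced by Wang \cite{wang} and developed by Bichon \cite{bichon}, Banica \cite{banica} and others. Goswami \cite{goswami} carried the idea over to Riemannian and noncommutative manifolds. Bhowmick and Goswami \cite{orient} then defined the quantum group $QISO^+(D)$ of orientation preserving isometries of a spectral triple $(\cla^\infty,\clh,D)$, and its volume preserving version $QISO^+_R(D)$. Their definition only asks that the weak closure of $\cla^\infty$ be preserved. Whether one obtains a $C^*$-action on the norm closure is a separate question.

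In \cite{BG} they answered it negatively, using the spectral triple of Chakraborty and Pal \cite{CP} on the Podle\'s sphere (see also \cite[Section 5.4]{thesis}). They identify $QISO^+(D)$ with $C^*(\IZ_2\ast\IZ^\infty)$, which is not a matrix quantum group (Theorem 3.6 and Remark 3.7 of \cite{BG}). They then prove that its action is not a $C^*$-action (Theorem 4.4) and, settling a question of Wang, that the subcategory of $C^*$-actions has no universal object (Corollary 4.5). The identification is obtained by expanding the action on the generators of the sphere and solving four families of relations. The failure of continuity is deduced from the structure of the Toeplitz algebra. The last statement needs in addition a sequence of truncated quantum groups, a verification that each has a $C^*$-action, and a passage to the limit.

We replace these arguments by two observations. The first is that a unitary $U$ commuting with $D$ preserves the weak closure of the sphere if and only if $U^*(\gamma\ot1)U=\gamma\ot y$ for some $y$, where $\gamma$ is the grading. This determines $U$, and the action on the generators is never computed. The second is that the reflections $s_k$ in the eigenspaces of $|D|$ are isometries, each giving a $C^*$-action of $\IZ_2$, while for the generator $B$ of the sphere the sequence $s_kBs_k$ has no norm convergent subsequence. The three counterexamples follow from this without any knowledge of the structure of the quantum group. The second observation has a classical forerunner in Park's example of a noncompact isometry group, that of the Toeplitz algebra with the number operator (\cite[Theorem 4.2]{park}; see the discussion in \cite{BCFL}).

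One statement of \cite{BG} has to be amended. The eigenspaces of the Dirac operator are treated there as one-dimensional, but its kernel has dimension two. The category actually computed in \cite{BG} is that of the Dirac operator in which the number operator $N$ is replaced by $N+1$. We treat both operators. With $N+1$ the answer is $C^*(\IZ_2\ast\IZ^\infty)$, with the same representation as in \cite{BG} (Theorem \ref{shifted}). With $N$ there is one more generator, and the printed identification is false (Theorem \ref{kernel} and Remark \ref{differ}). The counterexamples hold for both operators, and we prove them for every choice of the volume form.

\section{Notations and Preliminaries}

\subsection{Compact quantum groups}

We use \cite{woro} and \cite{MVD} as references. Tensor products of $C^*$-algebras are minimal. A compact quantum group (CQG) is a separable unital $C^*$-algebra $\cls$ with a coassociative unital $\ast$-homomorphism $\Delta:\cls\to\cls\ot\cls$ such that $\Delta(\cls)(1\ot\cls)$ and $\Delta(\cls)(\cls\ot1)$ are total in $\cls\ot\cls$. A $C^*$-action on a unital $C^*$-algebra $\cla$ is a unital $\ast$-homomorphism $\alpha:\cla\to\cla\ot\cls$ such that $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$ and $\alpha(\cla)(1\ot\cls)$ is total in $\cla\ot\cls$.

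A unitary representation on a Hilbert space $\clh$ is a unitary $U\in\clm(\clk(\clh)\ot\cls)$ with $(\id\ot\Delta)U=U_{12}U_{13}$. Given an orthonormal basis of $\clh$, we regard elements of this multiplier algebra as matrices over $\cls$. We put $\ad_U(X)=U(X\ot1)U^*$. The entries of the finite dimensional unitary representations span a dense Hopf $\ast$-algebra $\cls_0$, with counit $\epsilon$ and antipode $\kappa$. If the entries of one such representation generate $\cls$, then $\cls$ is a matrix quantum group.

An element $g$ is group-like if $\Delta(g)=g\ot g$. The full $C^*$-algebra of a countable group is a CQG in which the group elements are group-like. As in \cite{BG}, $\IZ^\infty$ stands for the \emph{free} product $\IZ\ast\IZ\ast\cdots$.

We shall use the following standard criterion once.

\begin{lmma}\label{criterion}
Let $\cls$ be generated as a $C^*$-algebra by the entries of countably many finite unitary matrices $u$ whose transposes are also unitary. If $\Delta:\cls\to\cls\ot\cls$ is a unital $\ast$-homomorphism with $\Delta(u_{ij})=\sum_ku_{ik}\ot u_{kj}$ for each $u$, then $(\cls,\Delta)$ is a CQG.
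\end{lmma}

\begin{pf}
Coassociativity holds on the generators. We have
$$\sum_j\Delta(u_{ij})(1\ot u_{kj}^*)=u_{ik}\ot1,\qquad \sum_i\Delta(u_{ij})(u_{ik}^*\ot1)=1\ot u_{kj},$$
and likewise for the matrix $(u_{ij}^*)$. The elements $x$ with $x\ot1\in{\rm span}\,\Delta(\cls)(1\ot\cls)$ form an algebra, which is therefore dense. This gives the first density condition, and the second follows in the same way.
\end{pf}

\subsection{Orientation preserving quantum isometries}

Let $(\cla^\infty,\clh,D)$ be a spectral triple of compact type. Following \cite{orient,BG}, the objects of ${\bf Q}'(D)$ are the pairs $(\cls,U)$ of a CQG and a unitary representation on $\clh$ such that
\begin{itemize}
\item[(i)] $U$ commutes with $D\ot1$;
\item[(ii)] $(\id\ot\phi)\,\ad_U(X)\in(\cla^\infty)''$ for all $X\in\cla^\infty$ and all states $\phi$ of $\cls$.
\end{itemize}
As in \cite{BG}, $U$ is not required to commute with a grading. A morphism $(\cls,U)\to(\cls',U')$ is a unital $\ast$-homomorphism $\Phi$ which intertwines the coproducts and satisfies $(\id\ot\Phi)U=U'$. When the entries of $U$ generate $\cls$, the last equation determines $\Phi$ and implies that it intertwines the coproducts.

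A universal (that is, initial) object is written $(\widetilde{QISO^+}(D),V)$. The Woronowicz subalgebra generated by the entries of $\ad_V(X)$, $X\in\cla^\infty$, is $QISO^+(D)$. By continuity one may equally let $X$ range over the norm closure of $\cla^\infty$.

Let $R$ be a positive invertible, possibly unbounded, operator commuting with $D$. Put $\tau_R(X)={\rm Tr}(RX)$ for $X$ in the span of the operators $|\xi\rangle\langle\eta|$, where $\xi,\eta$ are eigenvectors of $D$. The condition $(\tau_R\ot\id)\,\ad_U(X)=\tau_R(X)1$ defines a full subcategory ${\bf Q}'_R(D)$. It always has a universal object \cite{orient}, from which $QISO^+_R(D)$ is obtained as above. We need this existence theorem only to state our results for $R\neq I$.

\section{Quantum isometry group of the Chakraborty--Pal spectral triple}

Fix $0<|\mu|<1$ and $c>0$, and put
$$\lambda_\pm=\tfrac12\pm\big(c+\tfrac14\big)^{1/2},\qquad c_\pm(n)=\lambda_\pm\mu^{2n}-(\lambda_\pm\mu^{2n})^2+c.$$
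Since $\lambda_-<0<\lambda_+$ are the roots of $t-t^2+c$, we have $c_\pm(0)=0$ and $c_\pm(n)>0$ for $n\geq1$. Also $c_\pm(n)\to c$.

Let $\clh$ have the orthonormal basis $\{e_n^+,e_n^-:n\geq0\}$. The generators of the Podle\'s sphere $S^2_{\mu,c}$ act by
$$Ae_n^\pm=\lambda_\pm\mu^{2n}e_n^\pm,\qquad Be_n^\pm=c_\pm(n)^{1/2}e_{n-1}^\pm\qquad(e_{-1}^\pm=0).$$
Let $\cla^\infty$ be the unital $\ast$-algebra they generate and $\cla$ its norm closure. Define
$$\gamma e_n^\pm=\pm e_n^\pm,\qquad Fe_n^\pm=e_n^\mp,\qquad D_\delta\, e_n^\pm=(n+\delta)e_n^\mp\qquad(\delta=0,1).$$
Then $D_0$ is the Dirac operator of \cite{CP}, and $D_1=D_0+F$. From now on $D$ denotes either of them. Note that $F$ commutes with $D$, and that $\gamma$ anticommutes with $F$ and $D$. The eigenspaces of $|D|$ are the planes $\clh_n={\rm span}\{e_n^+,e_n^-\}$. We also write $\gamma$ for its restriction $\diag(1,-1)$ to any $\clh_n$.

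The eigenspaces of $D_1$ are the lines $\IC(e_n^+\pm e_n^-)$, $n\geq0$. Thus ${\bf Q}'(D_1)$ consists of those objects of ${\bf Q}'(D_0)$ which preserve the two lines $\IC(e_0^+\pm e_0^-)$ in $\ker D_0=\clh_0$. These are the objects considered in \cite{BG}.

\begin{lmma}\label{units}
$\cla$ contains all the matrix units $|e_m^+\rangle\langle e_n^+|$ and $|e_m^-\rangle\langle e_n^-|$, and $\cla''=\{\gamma\}'$.
\end{lmma}

\begin{pf}
The eigenvalues of the compact self-adjoint operator $A$ are simple and nonzero, so the projections $P_n^\pm$ onto $\IC e_n^\pm$ lie in $C^*(A)$. For $n\geq1$, $BP_n^\pm$ is a nonzero multiple of $|e_{n-1}^\pm\rangle\langle e_n^\pm|$. Products and adjoints give the other matrix units. Their span is weakly dense in $\{\gamma\}'$, which contains $A$ and $B$.
\end{pf}

The next result does not involve a coproduct.

\begin{ppsn}\label{form}
Let $\cls$ be a unital $C^*$-algebra. For a unitary $U\in\clm(\clk(\clh)\ot\cls)$ the following are equivalent.
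\begin{itemize}
\item[\rm(a)] $U$ satisfies {\rm(i)} and {\rm(ii)}.
\item[\rm(b)] $U$ satisfies {\rm(i)}, and $U^*(\gamma\ot1)U=\gamma\ot y$ for a self-adjoint unitary $y\in\cls$.
\item[\rm(c)] With respect to $\clh=\bigoplus_n\clh_n$ we have $U=\bigoplus_nU_n$, where
\begin{equation}\label{blocks}
U_n=\begin{pmatrix}a_n&0\\0&b_n\end{pmatrix}\begin{pmatrix}p&q\\q&p\end{pmatrix},\qquad p=\frac{1+y}2,\quad q=\frac{1-y}2,
\end{equation}
$y$ is a self-adjoint unitary, $a_n,b_n$ are unitaries, and $a_n=b_n$ unless $n=\delta=0$.
\end{itemize}
\end{ppsn}

\begin{pf}
Put $T=U^*(\gamma\ot1)U$. Since $\cla''=\{\gamma\}'$ and states separate the points of $\cls$, condition (ii) says that $\gamma\ot1$ commutes with $U(\cla\ot1)U^*$. Equivalently, $T$ commutes with $\cla\ot1$. So (b) implies (a). Conversely, if (a) holds, commutation with the matrix units of Lemma \ref{units} gives $T=1\ot x+\gamma\ot y$ with $x,y\in\cls$. By (i), $T$ anticommutes with $D\ot1$, so $x=0$. As $T$ is a self-adjoint unitary, so is $y$.

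Given a self-adjoint unitary $y$, let $W=1\ot p+F\ot q$. This is a self-adjoint unitary commuting with $D\ot1$, and $W(\gamma\ot1)W=\gamma\ot y$. Hence (b) says exactly that $UW$ commutes with $\gamma\ot1$ and $D\ot1$. The joint eigenspaces of $\gamma$ and $|D|$ are the lines $\IC e_n^\pm$. So this means that $UW=\bigoplus_n\diag(a_n,b_n)$ with $(n+\delta)(a_n-b_n)=0$, which is (c).
\end{pf}

\begin{crlre}\label{entries}
For such a $U$, the entries of $\ad_U(X)$, $X\in\cla$, generate the same $C^*$-algebra as $a_1ya_1^*$ and the elements $a_na_1^*$, $b_na_1^*$, $n\geq0$.
\end{crlre}

\begin{pf}
The $(m,n)$ block of $\ad_U(X)$ is $U_mX_{mn}U_n^*$. By Lemma \ref{units}, the block $X_{mn}$ ranges over the span of the $2\times2$ matrices $1$ and $\gamma$. By (\ref{blocks}),
\begin{equation}\label{ad}
U_mU_n^*=\diag(a_ma_n^*,\,b_mb_n^*),\qquad U_m\gamma U_n^*=\diag(a_mya_n^*,\,-b_myb_n^*).
\end{equation}
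Since $a_1=b_1$, the listed elements occur among these entries. Conversely, each entry is, up to sign, a product of listed elements and their adjoints.
\end{pf}

\begin{thm}\label{shifted}
${\bf Q}'(D_1)$ has a universal object. Both $\widetilde{QISO^+}(D_1)$ and $QISO^+(D_1)$ are isomorphic to $C^*(\IZ_2\ast\IZ^\infty)$ as compact quantum groups.
\end{thm}

\begin{pf}
Here $a_n=b_n$ for all $n$, so the unitary (\ref{blocks}) multiplies $e_n^++e_n^-$ by $a_n$ and $e_n^+-e_n^-$ by $a_ny$. It is a representation if and only if $y$ and all the $a_n$ are group-like. An object is therefore the same thing as a CQG with a choice of group-like unitaries $y,a_0,a_1,\dots$ subject only to $y^2=1$. The universal such choice is $C^*(\IZ_2\ast\IZ^\infty)$ with its canonical generators.

Define an endomorphism $\theta$ of this CQG by
\begin{equation}\label{theta}
\theta(y)=a_1ya_1^*,\qquad\theta(a_0)=a_0a_1^*,\qquad\theta(a_n)=a_{n+1}a_1^*\quad(n\geq1).
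\end{equation}
Its range is $QISO^+(D_1)$ by Corollary \ref{entries}. It is injective, because the $\ast$-homomorphism which fixes $y$ and $a_0$ and sends $a_1\mapsto1$, $a_{n+1}\mapsto a_n$ ($n\geq1$) is a left inverse.
\end{pf}

The universal representation just obtained is the representation $V$ of \cite{BG}, with $a_n=r_n^+$. We now account for the kernel of $D_0$, where $b_0$ may differ from $a_0$.

\begin{thm}\label{kernel}
${\bf Q}'(D_0)$ has a universal object, whose $C^*$-algebra is $C^*((\IZ_2\times\IZ)\ast\IZ^\infty)$. Moreover $QISO^+(D_0)\cong\widetilde{QISO^+}(D_0)$ as compact quantum groups.
\end{thm}

\begin{pf}
We first show that every object $(\cls,U)$ satisfies
\begin{equation}\label{extra}
U_0\gamma U_0^*=\gamma\ot g\quad\mbox{for some }g\in\cls.
\end{equation}
This is a form of Wang's result that two points have no quantum symmetry \cite{wang}. By (\ref{ad}), $U_0\gamma U_0^*=\gamma\ot g+1\ot x$, where $g\pm x$ are self-adjoint unitaries. Hence $g,x$ are self-adjoint and $g^2+x^2=1$. Since $U_0$ is a representation, we have $g\in\cls_0$, $\epsilon(g)=1$ and
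$$\gamma\ot\Delta(g)+1\ot\Delta(x)=(\gamma\ot g+1\ot x)\ot g+1\ot1\ot x.$$
So $g$ is group-like, with inverse $\kappa(g)$. From $\|g^{-1}\|^2=\|\Delta(g^{-1})\|\leq\|g^{-1}\|$ we get $g^2\geq1$, and thus $x=0$.

By (\ref{ad}), condition (\ref{extra}) says that $a_0ya_0^*=b_0yb_0^*$, or that $v=a_0^*b_0$ commutes with $y$. Let $\clg=C^*((\IZ_2\times\IZ)\ast\IZ^\infty)$, with generators $y,v,a_0,a_1,\dots$, and define $V$ by (\ref{blocks}) with $b_0=a_0v$. The entries of $V$ generate $\clg$. By Proposition \ref{form}, $V$ is universal among unitaries satisfying (b) and (\ref{extra}) over arbitrary unital $C^*$-algebras.

Both conditions pass from $V$ to $V_{12}V_{13}$, with $y\ot y$ and $g\ot g$ in place of $y$ and $g$. So there is a unital $\ast$-homomorphism $\Delta$ with $(\id\ot\Delta)V=V_{12}V_{13}$. The blocks $V_n$, $n\geq1$, are symmetric. Since $v$ commutes with $p$ and $q$, the transpose of $V_0$ is the unitary
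$$a_0\begin{pmatrix}p&q\\q&p\end{pmatrix}\begin{pmatrix}1&0\\0&v\end{pmatrix}.$$
By Lemma \ref{criterion}, $\clg$ is a CQG, and so $(\clg,V)$ is the universal object.

Finally, extend (\ref{theta}) by $\theta(v)=a_1va_1^*$, and its left inverse by $v\mapsto v$. As before, $\theta$ is injective with range $QISO^+(D_0)$. It carries $V_0$ to $V_0a_1^*$ and $V_n$ to $V_{n+1}a_1^*$ for $n\geq1$. These are representations because $a_1$ is group-like, so $\theta$ preserves the coproduct.
\end{pf}

\begin{rmrk}\label{volume}\rm
In both theorems each block $u=V_n$ has unitary transpose, so $\sum_ku_{ki}u_{kj}^*$ is $1$ for $i=j$ and $0$ otherwise. This says that $\ad_V$ preserves $\tau_I$. Hence the same object is universal in ${\bf Q}'_I(D)$, and $QISO^+_I(D)=QISO^+(D)$.
\end{rmrk}

\begin{rmrk}\label{differ}\rm
The two answers are different. Consider the character of $\clg$ sending $y$ to $-1$ and the character sending $v$ to $-1$, all other generators going to $1$ in each case. They carry $V_0$ to the anticommuting matrices $F|_{\clh_0}$ and $\gamma$. So $\clg$ is not cocommutative, unlike $C^*(\IZ_2\ast\IZ^\infty)$.

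Although we shall not need it, even the $C^*$-algebras differ, as their spaces of unital $\ast$-homomorphisms into $M_3(\IC)$ show. For $C^*(\IZ_2\ast\IZ^\infty)$ each component is $U(3)^{\mathbb N}$ or $\IC P^2\times U(3)^{\mathbb N}$, and has trivial $\pi_4$. For $\clg$ the factor $\IC P^2$ is replaced by a bundle over it with fibre $U(2)\times U(1)$ and section $v=1$, whose $\pi_4$ contains $\pi_4(U(2))=\IZ_2$.
\end{rmrk}

\section{Absence of a $C^*$-action for $QISO^+$}

In this section $D$ is $D_0$ or $D_1$, and ${\bf C}$ is ${\bf Q}'(D)$ or any of the categories ${\bf Q}'_R(D)$. Let $(\widetilde\clq,V)$ be the universal object of ${\bf C}$, and let $\clq\subseteq\widetilde\clq$ be $QISO^+(D)$ or $QISO^+_R(D)$ accordingly. We use only the existence of this object, not its description.

For $k\geq1$ let $s_k$ be the reflection which is $-1$ on $\clh_k$ and $1$ on $\clh_k^\perp$. It is a function of $D$, so it commutes with $D$ and $R$, and it belongs to $\cla$ by Lemma \ref{units}. Hence the representation of $\IZ_2$ generated by $s_k$ is an object $Z_k$ of ${\bf C}$. Its action on $\cla$, being an action of a finite group by automorphisms, is a $C^*$-action. If $(\cls,U)$ has a morphism to $Z_k$, then evaluation at the generator of $\IZ_2$ gives a character $\chi_k$ of $\cls$ with
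\begin{equation}\label{char}
(\id\ot\chi_k)U=s_k,\qquad\mbox{and so}\qquad(\id\ot\chi_k)\,\ad_U(B)=s_kBs_k.
\end{equation}
For $j>k$ we have $s_jBs_je_k^+=Be_k^+$, whereas $s_kBs_ke_k^+=-Be_k^+$. Therefore
\begin{equation}\label{apart}
\|s_jBs_j-s_kBs_k\|\geq2\inf_{n\geq1}c_+(n)^{1/2}>0\qquad(j\neq k).
\end{equation}

\begin{lmma}\label{key}
If an object $(\cls,U)$ has a morphism to every $Z_k$, then $\ad_U(B)\notin\clb(\clh)\ot\cls$.
\end{lmma}

\begin{pf}
For $T\in\clb(\clh)\ot\cls$, the set $\{(\id\ot\phi)T:\phi\mbox{ a state of }\cls\}$ is totally bounded in norm. Indeed, if $T$ is a finite sum of simple tensors, it is a bounded subset of a finite dimensional space. The general case follows by approximation, since each $\id\ot\phi$ is a contraction. For $T=\ad_U(B)$ this set is not totally bounded, by (\ref{char}) and (\ref{apart}).
\end{pf}

\begin{thm}\label{main}
\begin{itemize}
\item[\rm(a)] $\ad_V$ is not a $C^*$-action of $\clq$, or of $\widetilde\clq$, on $\cla$.
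\item[\rm(b)] The full subcategory of ${\bf C}$ formed by the objects $(\cls,U)$ for which $\ad_U$ is a $C^*$-action on $\cla$ has no universal object.
\item[\rm(c)] $\clq$ is not a matrix quantum group.
\end{itemize}
\end{thm}

\begin{pf}
Every $Z_k$ lies in the subcategory. So a universal object $(\cls,U)$, whether of ${\bf C}$ or of the subcategory, has a morphism to every $Z_k$. By Lemma \ref{key}, $\ad_U$ does not map $\cla$ into $\cla\ot\cls$. This proves (a) and (b).

For (c), suppose that $\clq$ is generated by the entries of a unitary representation $u\in M_d(\clq)$. Let $\chi_k$ be the characters of $\widetilde\clq$ from (\ref{char}), and put $m_k=(\id\ot\chi_k)u\in U(d)$. For any character $\chi$ of $\widetilde\clq$, the operator $(\id\ot\chi)V$ determines $\chi|_\clq$, and hence the matrix $(\id\ot\chi)u$. Both the operator and the matrix are multiplicative under convolution of characters. So the relations $s_js_k=s_ks_j$ and $s_k^3=s_k$ pass to the $m_k$. The $m_k$ are then simultaneously diagonalizable with eigenvalues $\pm1$, and at most $2^d$ of them are distinct. Thus $\chi_j|_\clq=\chi_k|_\clq$ for some $j\neq k$. By (\ref{char}) this gives $s_jBs_j=s_kBs_k$, contradicting (\ref{apart}).
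\end{pf}

\begin{rmrk}\rm
The proof in \cite{BG} also shows that $(\id\ot\chi)\,\ad_V(\cla)\not\subseteq\cla$ for some character $\chi$. Reflections give this too. For a set $J$ of positive even integers let $s_J$ be $-1$ on $\bigoplus_{k\in J}\clh_k$ and $1$ on its complement. It is a function of $D$ and lies in $\cla''$, so as above $s_J=(\id\ot\chi_J)V$ for a character $\chi_J$. If $k$ belongs to exactly one of $J$ and $J'$, then $s_JBs_J$ and $s_{J'}Bs_{J'}$ take the opposite values $\pm Be_k^+$ on $e_k^+$. So the uncountably many operators $s_JBs_J$ are separated as in (\ref{apart}), and they cannot all lie in the separable algebra $\cla$.
\end{rmrk}

\begin{thebibliography}{99}

\bibitem{banica} T. Banica, Quantum automorphism groups of small metric spaces, Pacific J. Math. {\bf 219} (2005), 27--51.

\bibitem{BCFL} J. Bassi, R. Conti, C. Farsi and F. Latr\'emoli\`ere, Isometry groups of inductive limits of metric spectral triples and Gromov--Hausdorff convergence, arXiv:2302.09117.

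\bibitem{thesis} J. Bhowmick, Quantum isometry groups, Ph.D. thesis, arXiv:0907.0618.

\bibitem{orient} J. Bhowmick and D. Goswami, Quantum group of orientation-preserving Riemannian isometries, J. Funct. Anal. {\bf 257} (2009), 2530--2572; arXiv:0806.3687.

\bibitem{BG} J. Bhowmick and D. Goswami, Some counterexamples in the theory of quantum isometry groups, arXiv:0910.4713. (Our references are to the arXiv text.)

\bibitem{bichon} J. Bichon, Quantum automorphism groups of finite graphs, Proc. Amer. Math. Soc. {\bf 131} (2003), 665--673.

\bibitem{CP} P. S. Chakraborty and A. Pal, Spectral triples and associated Connes--de Rham complex for the quantum $SU(2)$ and the quantum sphere, Comm. Math. Phys. {\bf 240} (2003), 447--456; arXiv:math/0210049.

\bibitem{goswami} D. Goswami, Quantum group of isometries in classical and noncommutative geometry, Comm. Math. Phys. {\bf 285} (2009), 141--160; arXiv:0704.0041.

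\bibitem{MVD} A. Maes and A. Van Daele, Notes on compact quantum groups, Nieuw Arch. Wisk. (4) {\bf 16} (1998), 73--112.

\bibitem{park} E. Park, Isometries of noncommutative metric spaces, Proc. Amer. Math. Soc. {\bf 123} (1995), 97--105.

\bibitem{wang} S. Wang, Quantum symmetry groups of finite spaces, Comm. Math. Phys. {\bf 195} (1998), 195--211.

\bibitem{woro} S. L. Woronowicz, Compact quantum groups, in: Sym\'etries quantiques (Les Houches, 1995), North-Holland, Amsterdam, 1998, 845--884.

\end{thebibliography}

\end{document}
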